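# A Two-Path Proof of the Exact Asymptotics for Cost Constrained Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenz, Melczer, Rashtchian, and Siegel determined the precise asymptotic number of fixed-length, limited-cost sequences in a discrete noiseless channel. Their proof combines a spectral theory of weighted graphs with two theorems of analytic combinatorics in several variables. We give a short proof of the full result, including its error terms and all periodic cases. It rests on one elementary inequality: two paths whose costs differ by the cost period partially cancel in a power of the cost-enumerator matrix. This cancellation both localizes a Cauchy integral in one variable and shows that its saddle points are nondegenerate. Beyond basic analysis and linear algebra, we use only the Perron–Frobenius theorem.

## I. Introduction

A discrete noiseless channel, in the sense of Shannon [2], can be described by a directed graph whose edges carry symbols and costs. This paper concerns the number of length-$n$ sequences that the channel produces within a budget $t$, when $n$ is proportional to $t$.

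### A. Background

*1) Cost-constrained capacity.* The exponential growth rate of this number is the cost-constrained capacity. Its probabilistic version was computed by entropy maximization (see [3]), and the two versions were shown to agree in [4]. Lenz et al. [1, Thm. III.8] went beyond the growth rate and found the asymptotics of the number itself, for every strongly connected, deterministic, cost-diverse graph. They classify the singularities of a bivariate generating function and then apply the smooth-point and multiple-point theorems of analytic combinatorics in several variables (ACSV) [5].

*2) Precise large deviations.* An older approach to such questions is the spectral method of Nagaev [6], combined with exponential tilting as in Bahadur and Ranga Rao [7]. The closest result is due to Miller [8], who obtained tail asymptotics for integer-valued sums over finite aperiodic Markov chains. Kontoyiannis and Meyn [9] treated aperiodic chains on general state spaces, and Fernando and Hebbar [10] derived higher-order expansions in the non-lattice case. Related local limit laws in enumeration appear in [11], [12].

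This method takes two inputs: the spectral radius must drop away from the real axis, and the asymptotic variance must be positive. These are, for example, the separate hypotheses (B3) and [C] of [10]. For channel graphs, the corresponding questions occupy most of [1, Sec. VI].

### B. Contributions

We reprove [1, Thm. III.8] without ACSV, without any probabilistic limit theorem, and without assuming any lemma of [1]. We keep the one-variable integral of the spectral method. The simplification over that method is that both of its inputs, and the uniform bounds needed to use them, come from a single estimate of $|1+z^c|$, where $c$ is the cost period.

The same argument covers the lengths $n=\lfloor\alpha t\rfloor$ for real $\alpha$. It also shows that the oscillating terms of the expansion never cancel, so the capacity formula [1, Thm. III.1] follows as well.

### C. Technical Overview

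*a) Two cycles.* The differences in length and cost between paths with common endpoints form a group. Hence every vertex carries two cycles of equal length whose costs differ by exactly $c$.

*b) One inequality.* These cycles contribute a term $z^a(1+z^c)$ to each row of a power of the cost-enumerator matrix. Keeping the two monomials together, and bounding all others trivially, gives a Gaussian bound on all powers of the matrix.

*c) One integral.* Up to a relative error $O(1/n)$, Cauchy's integral is then a Gaussian factor times the sum of its integrand over $c$ points.

**Remark I.1.** The ingredients have precedents. The statements collected in our Lemma VI.1 are [1, Lemmas VI.4–VI.6]. Our shorter proof of them uses a group of cycle weights of the kind familiar from Markov shifts [13]. In [1, Lemma VI.7], the two cycles serve to exclude equality in Wielandt's theorem, and our Lemma VI.2 is a quantitative form of that step. Norm bounds on Fourier operators go back to Nagaev and appear under mixing or ellipticity assumptions in [14], [15]. The "hexagons" of Dolgopyat and Sarig [15] also compare two paths with common endpoints. Treating the large factor in a Laplace integral as an independent variable follows de Bruijn [16, Ch. 4], and the two outer ranges of $\alpha$ use Chernoff's bound [17].

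## II. Preliminaries

### A. Labeled and Weighted Graphs

We use the setting of [1]. Let $G=(\mathcal V,\mathcal E,\sigma,\tau)$ be a finite directed graph, with loops and multiple edges allowed. Each edge $e$ has a label $\sigma(e)$ and a positive integer cost $\tau(e)$. A path $p$ may repeat vertices and edges. We write $|p|$ for its length and $\tau(p)$ for its total cost. A *cycle* is a closed path. Two paths are *parallel* if they have the same initial vertex and the same terminal vertex.

**Definition II.1.** The graph is *strongly connected* if each vertex can be reached from every vertex. It is *deterministic* if no two edges leaving a vertex share a label. It is *cost-diverse* if some two parallel paths of equal length have different costs.

We assume these three properties throughout.

**Definition II.2.** The *period* $d$ is the greatest common divisor of the numbers $|p|-|q|$ over parallel paths $p,q$. The *cost period* $c$ is the greatest common divisor of the numbers $\tau(p)-\tau(q)$ over parallel paths of equal length.

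Cost diversity gives $c\ge1$. The period is also the greatest common divisor of the cycle lengths. Indeed, a cycle $p$ is parallel to $pp$, and two parallel paths become cycles when a common return path is appended. We put $\omega=\mathrm e^{2\pi\mathrm i/d}$ and $\zeta=\mathrm e^{2\pi\mathrm i/c}$.

**Definition II.3.** A number $b\in\mathbb Q$ and a function $B:\mathcal V\to\mathbb Q$ satisfy the *$c$-periodic coboundary condition* if every edge $e$, say from $w$ to $w'$, obeys
$$\tau(e)-b-B(w')+B(w)\in c\mathbb Z. \tag{1}$$

Lemma VI.1 shows that such a pair exists. Summing (1) along parallel paths shows that no modulus larger than $c$ admits one. Fix any such pair, and let $D_k$ be the diagonal matrix with entries $\mathrm e^{2\pi\mathrm ikB(w)/c}$.

**Definition II.4.** Fix a vertex $v$. Let $N_v(t,n)$ count the words read along length-$n$ paths that start at $v$ and cost at most $t$. The *fixed-length capacity* is
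$$C_G(\alpha)=\limsup_{t\to\infty}\frac1t\log N_v(t,\lfloor\alpha t\rfloor),$$
where an empty set of words is assigned rate $0$.

### B. Generating Functions

The *cost-enumerator matrix* $P(z)$ has as its $(w,w')$ entry the sum of $z^{\tau(e)}$ over the edges from $w$ to $w'$. Its powers enumerate paths:
$$[P(z)^n]_{ww'}=\sum_{p:\,w\to w',\ |p|=n}z^{\tau(p)}. \tag{2}$$
Put $Z_n(z)=[P(z)^n\mathbf 1]_v$, where $\mathbf 1$ is the all-ones column. Since $G$ is deterministic, counting words from $v$ is the same as counting paths. Thus $N_v(t,n)$ is the coefficient of $z^t$ in $Z_n(z)/(1-z)$. For every $0<x<1$, Cauchy's formula gives
$$N_v(t,n)=\frac1{2\pi}\int_0^{2\pi}f(x\mathrm e^{\mathrm i\theta})\,d\theta,\qquad f(z)=\frac{Z_n(z)}{(1-z)z^t}. \tag{3}$$

For $x>0$, let $\rho(x)$ be the spectral radius of $P(x)$. Section V shows that $\rho$ is positive and real-analytic, so we may define
$$\mu(x)=\frac{x\rho'(x)}{\rho(x)},\qquad \mathcal H(x)=x\mu'(x)=\frac{d^2}{ds^2}\ln\rho(\mathrm e^s)\Big|_{s=\ln x}.$$
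The eigenvalues of $P(x)$ of largest modulus are $\lambda_j(x)=\omega^j\rho(x)$ for $0\le j<d$. Let the column $\mathbf u_j(x)$ and the row $\mathbf v_j(x)$ be corresponding right and left eigenvectors, scaled so that $\mathbf v_j(x)\mathbf u_j(x)=1$.

Implied constants may depend on $G$ and on fixed parameters such as $\alpha$ and $x$, but never on $n$, $t$, or $\theta$.

## III. Main Results

The thresholds between the three ranges of $\alpha$ are
$$\alpha^{\mathsf{lo}}=\frac1{\mu(1)},\qquad \alpha^{\mathsf{up}}=\lim_{x\to0^+}\frac1{\mu(x)}.$$
For $\alpha^{\mathsf{lo}}<\alpha<\alpha^{\mathsf{up}}$, let $x_0$ be the unique positive solution of $\alpha x\rho'(x)=\rho(x)$. Corollary VI.3 shows that these quantities are well defined, that $x_0<1$, and that $\mathcal H(x_0)>0$.

### A. Combinatorial Capacity

**Theorem III.1** ([1, Thm. III.1]). *The fixed-length capacity is*
$$C_G(\alpha)=\begin{cases}\alpha\log\rho(1),&0\le\alpha\le\alpha^{\mathsf{lo}},\\ -\log x_0+\alpha\log\rho(x_0),&\alpha^{\mathsf{lo}}<\alpha<\alpha^{\mathsf{up}},\\ 0,&\alpha>\alpha^{\mathsf{up}}.\end{cases}$$

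### B. Precise Asymptotics

The following is the main theorem. For $\alpha t\in\mathbb N$ it is [1, Thm. III.8].

**Theorem III.2.** *Let $G$ be strongly connected, deterministic, and cost-diverse, with period $d$ and cost period $c$. Fix $v\in\mathcal V$ and $\alpha>0$. Put $n=\lfloor\alpha t\rfloor$ and let the integer $t$ tend to infinity.*

*(a) If $\alpha<\alpha^{\mathsf{lo}}$, then for some $0<\delta<\rho(1)^\alpha$,*
$$N_v(t,n)=\sum_{j=0}^{d-1}\lambda_j(1)^n\,[\mathbf u_j(1)\mathbf v_j(1)\mathbf 1]_v+O(\delta^t). \tag{4}$$

*(b) If $\alpha^{\mathsf{lo}}<\alpha<\alpha^{\mathsf{up}}$, then*
$$N_v(t,n)=\sum_{k=0}^{c-1}\sum_{j=0}^{d-1}\frac{\big(\mathrm e^{2\pi\mathrm ikb/c}\lambda_j(x_0)\big)^n}{(\zeta^kx_0)^t\sqrt{2\pi\alpha t\,\mathcal H(x_0)}}\left(\frac{[D_k^{-1}\mathbf u_j(x_0)\mathbf v_j(x_0)D_k\mathbf 1]_v}{1-\zeta^kx_0}+O\Big(\frac1t\Big)\right). \tag{5}$$

*(c) If $\alpha>\alpha^{\mathsf{up}}$, then $N_v(t,n)=0$ for all large $t$.*

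We obtain (b) from a more compact formula, which involves no eigenvectors and no coboundary data.

**Proposition III.3.** *Fix $0<x<1$. Let the integers $n,t$ tend to infinity with $t-n\mu(x)$ bounded. With $f$ as in (3),*
$$N_v(t,n)=\frac{1+O(1/n)}{\sqrt{2\pi n\mathcal H(x)}}\ \sum_{k=0}^{c-1}f(\zeta^kx). \tag{6}$$
*The sum is positive and of order $\Theta(x^{-t}\rho(x)^n)$.*

### C. An Example with Cost Period Two

Take one vertex with two loops, of costs $1$ and $3$. Then $\rho(x)=x+x^3$ and $c=2$. For $\alpha=2/3$ we find $x_0=1/\sqrt3$ and $\mathcal H(x_0)=3/4$. Formula (6) becomes
$$N_v(3\ell,2\ell)=\sum_{i\le\ell/2}\binom{2\ell}{i}=\frac{1+O(1/\ell)}{\sqrt{3\pi\ell}}\Big(\frac{16}{3\sqrt3}\Big)^{\ell}\left(\frac1{1-x_0}+\frac{(-1)^\ell}{1+x_0}\right).$$
The last factor is $3$ for even $\ell$ and $\sqrt3$ for odd $\ell$.

## IV. Proof Outline

The proof has four lemmas. Lemma V.2 describes $P(z)^n$ near the positive axis. Lemma VI.1 supplies the two cycles, and Lemma VI.2 turns them into a Gaussian bound. Lemma VII.1 integrates over one arc of the circle. The table shows what these steps replace.

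| Task | In [1] | In the usual spectral method | Here |
|---|---|---|---|
| Decay away from the saddle points | Wielandt's theorem and classification of minimal singularities | Strict spectral inequality, then compactness | Lemma VI.2 |
| Nondegeneracy | A strict log-convexity theorem for spectral radii | Separate variance argument | The same inequality |
| Relative error $O(1/t)$ | ACSV smooth-point theorem | Edgeworth expansion | One second difference |
| Range $\alpha<\alpha^{\mathsf{lo}}$ | ACSV multiple-point theorem | Chernoff's bound | Chernoff's bound |

## V. Perron–Frobenius Theory

### A. Known Results

**Theorem V.1** (Perron–Frobenius; see [18, Ch. 8]). *Let $M$ be a nonzero nonnegative square matrix whose graph is strongly connected, and let $d$ be the greatest common divisor of its cycle lengths. Then the spectral radius $\rho$ of $M$ is positive and is an eigenvalue with a positive right eigenvector. The eigenvalues of modulus $\rho$ are exactly $\rho\,\mathrm e^{2\pi\mathrm ij/d}$ for $0\le j<d$, and each is algebraically simple.*

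Fix $x>0$, and let $u$ be a positive vector with $P(x)u=\rho(x)u$. We measure matrices by
$$\|M\|=\max_w\frac1{u_w}\sum_{w'}|M_{ww'}|\,u_{w'}.$$
This is the operator norm for the vector norm $\max_w|a_w|/u_w$. It is therefore submultiplicative and bounds the modulus of every eigenvalue. Since all costs are at least $1$, the triangle inequality gives
$$\|P(z)\|\le\frac{|z|}{x}\,\rho(x)\qquad\text{for }|z|\le x. \tag{7}$$
In particular, $\rho(x)/x$ is nondecreasing. Since $\mathbf 1$ lies between two positive multiples of $u$, we also have
$$Z_n(x)=\Theta(\rho(x)^n). \tag{8}$$

### B. Powers near the Positive Axis

**Lemma V.2.** *For each $x>0$ there are a disc $U$ centered at $x$, a number $0<r<\rho(x)$, an analytic function $\lambda$ on $U$, and analytic matrix functions $\Pi_j$ on $U$ such that, uniformly for $z\in U$,*
$$P(z)^n=\lambda(z)^n\sum_{j=0}^{d-1}\omega^{jn}\Pi_j(z)+O(r^n). \tag{9}$$
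*Here $\lambda(z)$ is an eigenvalue of $P(z)$ that equals $\rho(z)$ for real $z$, and $\Pi_j(x)=\mathbf u_j(x)\mathbf v_j(x)$.*

*Proof.* Choose $r\in(0,\rho(x))$ larger than the moduli of all eigenvalues of $P(x)$ other than the $\lambda_j(x)$. Put $\chi(\xi,z)=\det(\xi I-P(z))$. By the implicit function theorem, the simple roots $\lambda_j(x)$ of $\chi(\cdot,x)$ extend to analytic simple roots $\lambda_j(z)$. On a small closed disc $U$, these $d$ roots stay outside the circle $|\xi|=r$ and all other roots stay inside it.

For real $z\in U$, Theorem V.1 shows that the $d$ outer roots are the numbers $\omega^j\rho(z)$, and continuity forces $\lambda_j(z)=\omega^j\rho(z)$. Put $\lambda=\lambda_0$. The identity theorem gives $\lambda_j=\omega^j\lambda$ on $U$.

On a large circle, the geometric series gives
$$P(z)^n=\frac1{2\pi\mathrm i}\oint\xi^n(\xi I-P(z))^{-1}\,d\xi.$$
Shrink the circle to $|\xi|=r$, where the inverse is bounded uniformly for $z\in U$. This leaves an integral of size $O(r^n)$ and the residues $\lambda_j(z)^n\Pi_j(z)$, where
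$$\Pi_j(z)=\frac{\operatorname{adj}(\lambda_j(z)I-P(z))}{\partial_\xi\chi(\lambda_j(z),z)}$$
is analytic. The Jordan form shows that the residue of $(\xi I-P(x))^{-1}$ at the simple eigenvalue $\lambda_j(x)$ is $\mathbf u_j(x)\mathbf v_j(x)$. ∎

In particular, $\rho$ is real-analytic. Expanding $\ln\lambda(\mathrm e^s)$ about $s=\ln x$ gives, for some $0<\eta<\pi/c$,
$$\lambda(x\mathrm e^{\mathrm i\theta})=\rho(x)\exp\big(\mathrm i\mu(x)\theta-\theta^2h(\theta)\big)\qquad\text{for }|\theta|\le\eta, \tag{10}$$
where $h$ is analytic near $[-\eta,\eta]$ and $h(0)=\mathcal H(x)/2$.

## VI. Spectral Properties of Cost-Diverse Graphs

### A. Cost Period and Coboundary Condition

**Lemma VI.1.** *At every vertex there are two cycles of equal length whose costs differ by $c$. Moreover, a pair $(b,B)$ satisfying (1) exists, and for any such pair,*
$$P(\zeta^kz)=\mathrm e^{2\pi\mathrm ikb/c}\,D_k^{-1}P(z)D_k. \tag{11}$$

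*Proof.* Let $\Lambda\subset\mathbb Z^2$ consist of the vectors $(|p|-|q|,\ \tau(p)-\tau(q))$ for parallel paths $p,q$. Given a vertex $w$, every vector of $\Lambda$ is realized by two cycles at $w$: attach to $p$ and $q$ a common prefix from $w$ and a common suffix back to $w$. Concatenating two such pairs adds their vectors, and swapping a pair negates its vector. Hence $\Lambda$ is a group.

By Definition II.2, the first coordinates of $\Lambda$ form the group $d\mathbb Z$, and $\{s:(0,s)\in\Lambda\}=c\mathbb Z$. In particular $(0,c)\in\Lambda$, which is the first claim.

Choose $(d,a)\in\Lambda$ and put $b=a/d$. For $(\ell,s)\in\Lambda$, subtracting $(\ell/d)(d,a)$ shows that $s-b\ell\in c\mathbb Z$. Thus $\tau(p)-b|p|$ is the same modulo $c$ for parallel paths. Choose a path $p_w$ from $v$ to each vertex $w$, and put $B(w)=\tau(p_w)-b|p_w|$. For an edge $e$ from $w$ to $w'$, the paths $p_we$ and $p_{w'}$ are parallel, which gives (1).

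Finally, (1) implies $\zeta^{k\tau(e)}=\mathrm e^{2\pi\mathrm ik(b+B(w')-B(w))/c}$. This is (11), entry by entry. ∎

### B. The Two-Path Bound

**Lemma VI.2.** *For each $x>0$ there is $\kappa>0$ such that*
$$\|P(x\mathrm e^{\mathrm i\theta})^n\|=O\big(\rho(x)^n\mathrm e^{-\kappa n\theta^2}\big)\qquad\text{for }n\ge0,\ |\theta|\le\pi/c, \tag{12}$$
*and the function $h$ in (10) satisfies $\operatorname{Re}h\ge\kappa$ on $[-\eta,\eta]$. In particular, $\mathcal H(x)\ge2\kappa>0$.*

*Proof.* Write $z=x\mathrm e^{\mathrm i\theta}$ and $\rho=\rho(x)$. At each vertex $w$, extend the two cycles of Lemma VI.1 by a common path, so that their length becomes a number $m$ independent of $w$. We obtain two length-$m$ paths from $w$ to one vertex $w^*$, with costs $a_w$ and $a_w+c$. By (2), they contribute $z^{a_w}(1+z^c)$ to $[P(z)^m]_{ww^*}$.

For $|\theta|\le\pi/c$,
$$(1+x^c)^2-|1+z^c|^2=4x^c\sin^2(c\theta/2)\ge4x^c(c\theta/\pi)^2.$$
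Dividing by $1+x^c+|1+z^c|\le2(1+x^c)$ gives
$$|1+z^c|\le1+x^c-\gamma\theta^2,\qquad \gamma=\frac{2c^2x^c}{\pi^2(1+x^c)}>0.$$
Use this for the two chosen paths, and the triangle inequality for all other length-$m$ paths from $w$. Since $P(x)^mu=\rho^mu$,
$$\sum_{w'}\big|[P(z)^m]_{ww'}\big|\,u_{w'}\le\rho^mu_w-\gamma x^{a_w}u_{w^*}\theta^2.$$
There are finitely many vertices, so for some $\kappa>0$,
$$\|P(z)^m\|\le\rho^m(1-m\kappa\theta^2)\le\big(\rho\,\mathrm e^{-\kappa\theta^2}\big)^m. \tag{13}$$

Split $P(z)^n$ into $\lfloor n/m\rfloor$ blocks of length $m$, and bound the remaining factors by (7). This gives $\|P(z)^n\|\le\rho^n\mathrm e^{-\kappa(n-m)\theta^2}$, which proves (12).

For $|\theta|\le\eta$, the number $\lambda(z)^m$ is an eigenvalue of $P(z)^m$, so (13) also gives $|\lambda(z)|\le\rho\,\mathrm e^{-\kappa\theta^2}$. By (10), $\operatorname{Re}h(\theta)\ge\kappa$ for $0<|\theta|\le\eta$. The case $\theta=0$ follows by continuity. ∎

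**Corollary VI.3.** *The function $\mu$ is strictly increasing, and $0<\alpha^{\mathsf{lo}}<\alpha^{\mathsf{up}}\le1$. For $\alpha^{\mathsf{lo}}<\alpha<\alpha^{\mathsf{up}}$, the equation $\mu(x)=1/\alpha$ has exactly one positive solution $x_0$, and $x_0<1$.*

*Proof.* We have $x\mu'(x)=\mathcal H(x)>0$. Also $\mu\ge1$, because $\rho(x)/x$ is nondecreasing. The claims follow from monotonicity and the intermediate value theorem. ∎

## VII. Univariate Saddle-Point Analysis

### A. The Integral over One Arc

**Lemma VII.1.** *Fix $x>0$ and a smooth function $g:[-\pi/c,\pi/c]\to\mathbb C$. If $n\to\infty$ and $\beta=t-n\mu(x)$ stays bounded, then*
$$\frac1{2\pi}\int_{-\pi/c}^{\pi/c}P(x\mathrm e^{\mathrm i\theta})^n\,\mathrm e^{-\mathrm it\theta}g(\theta)\,d\theta=\frac{g(0)P(x)^n+O(\rho(x)^n/n)}{\sqrt{2\pi n\mathcal H(x)}}.$$

*Proof.* Divide the integrand by $\rho(x)^n$. For $|\theta|>\eta$ the result is exponentially small in $n$, by (12). For $|\theta|\le\eta$, by (9) and (10), it differs by an exponentially small amount from
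$$A(\theta)\,\mathrm e^{-n\theta^2h(\theta)},\qquad A(\theta)=g(\theta)\,\mathrm e^{-\mathrm i\beta\theta}\sum_{j=0}^{d-1}\omega^{jn}\Pi_j(x\mathrm e^{\mathrm i\theta}).$$
The matrix $A$ and its first two derivatives are bounded uniformly in $n$ and $t$.

For an independent parameter $y\ge0$, put $\Phi_y(\theta)=A(\theta)\mathrm e^{-yh(\theta)}$. Since $\operatorname{Re}h\ge\kappa$, we have, uniformly in $y$ and in $|\theta|\le\eta$,
$$\Phi_y''(\theta)=O\big((1+y)^2\mathrm e^{-\kappa y}\big)=O(\mathrm e^{-\kappa y/2}).$$
Taylor's theorem therefore gives
$$\Phi_y(\theta)+\Phi_y(-\theta)=2A(0)\,\mathrm e^{-y\mathcal H(x)/2}+O\big(\theta^2\mathrm e^{-\kappa y/2}\big).$$
Now set $y=n\theta^2$, which has the same value at $\theta$ and $-\theta$, and integrate over $[0,\eta]$:
$$\begin{aligned}\int_{-\eta}^{\eta}A(\theta)\,\mathrm e^{-n\theta^2h(\theta)}d\theta&=A(0)\int_{-\eta}^{\eta}\mathrm e^{-n\mathcal H(x)\theta^2/2}d\theta+O\Big(\int_0^\infty\theta^2\mathrm e^{-\kappa n\theta^2/2}d\theta\Big)\\&=A(0)\sqrt{\frac{2\pi}{n\mathcal H(x)}}+O(n^{-3/2}).\end{aligned}$$
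Finally, $\rho(x)^nA(0)=g(0)P(x)^n+O(r^n)$ by (9). ∎

### B. Proof of Theorem III.2

*Proof of Proposition III.3.* Cut the circle in (3) into the $c$ arcs $\zeta^kx\mathrm e^{\mathrm i\theta}$, $|\theta|\le\pi/c$. By (11), the integrand on the $k$th arc is
$$f(\zeta^kx\mathrm e^{\mathrm i\theta})=\frac{\mathrm e^{2\pi\mathrm ikbn/c}}{(\zeta^kx)^t}\left[D_k^{-1}\,\frac{P(x\mathrm e^{\mathrm i\theta})^n\,\mathrm e^{-\mathrm it\theta}}{1-\zeta^kx\mathrm e^{\mathrm i\theta}}\,D_k\mathbf 1\right]_v. \tag{14}$$
Apply Lemma VII.1 with $g(\theta)=(1-\zeta^kx\mathrm e^{\mathrm i\theta})^{-1}$, which is smooth because $x<1$. Summing over $k$ gives
$$N_v(t,n)=\frac1{\sqrt{2\pi n\mathcal H(x)}}\left(\sum_{k=0}^{c-1}f(\zeta^kx)+O\Big(\frac{x^{-t}\rho(x)^n}{n}\Big)\right). \tag{15}$$

It remains to find the order of the sum. For a length-$n$ path $p$ from $v$, let $\nu(p)\in\{0,\dots,c-1\}$ be the remainder of $t-\tau(p)$ modulo $c$. Expanding $1/(1-z)$ as a geometric series and summing the roots of unity, we get
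$$\sum_{k=0}^{c-1}f(\zeta^kx)=\sum_p\sum_{\ell\ge0}\sum_{k=0}^{c-1}(\zeta^kx)^{\tau(p)+\ell-t}=\frac{c\,x^{-t}}{1-x^c}\sum_px^{\tau(p)+\nu(p)}.$$
The last sum lies between $x^{c-1}Z_n(x)$ and $Z_n(x)$. By (8), the whole expression is positive and of order $\Theta(x^{-t}\rho(x)^n)$. Hence (15) implies (6). ∎

*Proof of Theorem III.2.* We begin with (b). Here $\mu(x_0)=1/\alpha$, so $t-n\mu(x_0)$ lies in $[0,1/\alpha)$, and (15) holds with $x=x_0$. Evaluate each $f(\zeta^kx_0)$ by setting $\theta=0$ in (14), and substitute
$$P(x_0)^n=\sum_{j=0}^{d-1}\lambda_j(x_0)^n\,\mathbf u_j(x_0)\mathbf v_j(x_0)+O(r^n)$$
from (9). Since $n^{-1/2}=(\alpha t)^{-1/2}(1+O(1/t))$, the result is (5).

For the other two ranges, put $\varphi(x)=\rho(x)^\alpha/x$. By (8) and direct differentiation,
$$x^{-t}Z_n(x)=O(\varphi(x)^t),\qquad \frac{x\varphi'(x)}{\varphi(x)}=\alpha\mu(x)-1.$$

In (a) we have $\varphi'(1)<0$, so we can fix $x>1$ with $\varphi(x)<\varphi(1)=\rho(1)^\alpha$. Every path of cost greater than $t$ contributes at least $1$ to $x^{-t}Z_n(x)$. Therefore
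$$0\le Z_n(1)-N_v(t,n)\le x^{-t}Z_n(x)=O(\varphi(x)^t).$$
Expand $Z_n(1)$ by Lemma V.2 at the point $1$, with its constant $r<\rho(1)$. This gives (4) with $\delta=\max\{\varphi(x),r^\alpha\}$.

In (c), put $\varepsilon=\alpha/\alpha^{\mathsf{up}}-1>0$. Since $\mu$ is increasing, $\alpha\mu(x)-1\ge\varepsilon$ for all $x>0$. Hence $\varphi(x)\le\varphi(1)x^\varepsilon$ for $x\le1$, and we can fix $x<1$ with $\varphi(x)<1$. Now every path of cost at most $t$ contributes at least $1$ to $x^{-t}Z_n(x)$. Thus the integer $N_v(t,n)$ is $O(\varphi(x)^t)$, so it vanishes for large $t$. ∎

### C. Proof of the Capacity Theorem

*Proof of Theorem III.1.* Put $n=\lfloor\alpha t\rfloor$. The case $\alpha=0$ is immediate, and the case $\alpha>\alpha^{\mathsf{up}}$ is Theorem III.2(c). For $0<\alpha<\alpha^{\mathsf{lo}}$, the proof of part (a) and (8) give $N_v(t,n)=\Theta(\rho(1)^n)$. For $\alpha^{\mathsf{lo}}<\alpha<\alpha^{\mathsf{up}}$, Proposition III.3 gives $N_v(t,n)=\Theta(n^{-1/2}x_0^{-t}\rho(x_0)^n)$. Taking logarithms settles these two ranges.

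Let $\alpha=\alpha^{\mathsf{lo}}$. The bound $N_v(t,n)\le Z_n(1)$ gives $C_G(\alpha)\le\alpha\log\rho(1)$. For fixed $0<x<1$, put $t'=\lfloor n\mu(x)\rfloor$, so that $t'\le n\mu(1)\le t$. By Proposition III.3,
$$N_v(t,n)\ge N_v(t',n)=\Omega(n^{-1/2}\rho(x)^n).$$
Hence $C_G(\alpha)\ge\alpha\log\rho(x)$, and we let $x\to1$. ∎

## VIII. Conclusion

We have derived the precise asymptotics of fixed-length, limited-cost sequences from the Perron–Frobenius theorem and one Cauchy integral. Cost diversity provides two paths whose costs differ by $c$, and their cancellation gives both the decay away from the saddle points and the positivity of $\mathcal H$. As in [1], the precise asymptotics at the two thresholds are not treated.
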